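% Claude. Autonomous unpublished manuscript
\input amssym.def
\input amssym
\magnification=1200
\parindent0pt
\hsize=16 true cm
\baselineskip=13 pt plus .2pt

\def\C{{\Bbb C}}
\def\R{{\Bbb R}}

\centerline {\bf On the quadratic bound for finite groups acting on}

\centerline {\bf a connected sum of 3-manifolds $S^2 \times S^1$}

\bigskip

{\bf Abstract.} Zimmermann proved that a finite group acting on the connected sum of $g$
copies of $S^2 \times S^1$, faithfully on the fundamental group, has order at most
$24g(g-1)$ if $g \ge 15$, and at most $4(g-1)^2$ if it is cyclic and $g \ge 3$; he also
showed that no linear bound holds. We give a short proof, with better constants, in which
handle-orbifolds and graphs of groups are replaced by a count of the half-edges at a single
vertex of a finite graph. As a supplement, we show that the maximum order is exactly $4g^2$
for all even $g \ge 90$.

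\bigskip

{\sl Key words and phrases:} 3-manifold, closed handle, finite group action, quadratic
bound, sphere system

\bigskip

{\bf 1. Introduction.} Throughout, 3-manifolds are connected and oriented, and group
actions on manifolds are smooth, effective and orientation-preserving. As in [Z1], we write
$H_g = \sharp_g(S^2 \times S^1)$ for the {\it closed handle} of genus $g$, whose fundamental
group is the free group $F_g$. An action of $G$ on $H_g$ is {\it faithful on the fundamental
group} if the induced homomorphism $G \to {\rm Out}\,F_g$ is injective.

\medskip

Finite groups acting on closed surfaces and on 3-dimensional handlebodies of genus $g>1$ obey
the linear bounds $84(g-1)$ and $12(g-1)$ (for the latter see [MMZ]). Zimmermann [Z1] found
that for closed handles the growth is quadratic. We give a short proof of his theorem, in the
following sharper form.

\bigskip

{\bf Theorem 1.} {\sl Suppose that a finite group $G$ acts on $H_g$, $g \ge 3$, faithfully on
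the fundamental group. Then
$$|G| \; \le \; \max\,\{8g^2,\; 360(g-1)\},$$
and if $G$ is cyclic then
$$|G| \; \le \; \max\,\{g^2,\; 6(g-1)\}.$$
No bound linear in $g$ is valid, even for cyclic groups.}

\bigskip

For $g \ge 15$ both terms of the first maximum are at most $24g(g-1)$, and for $g \ge 3$ both
terms of the second are at most $4(g-1)^2$. So we recover the original statement:

\bigskip

{\bf Corollary} ([Z1, Theorem 1]). {\sl For such an action, $|G| \le 24g(g-1)$ if
$g \ge 15$, and $|G| \le 4(g-1)^2$ if $G$ is cyclic and $g \ge 3$. There is no linear bound.}

\bigskip

The proof in [Z1] encodes the quotient orbifold $H_g/G$ by a graph of groups in normal form,
and bounds the index of an edge group by estimating the Euler characteristic case by case. A
second graph of groups and a second case analysis bound the order of a cyclic subgroup of an
edge group, and cyclic groups $G$ need a third argument. The same method is applied to
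isometries of higher-dimensional handlebodies in [MeZ].

\medskip

We keep the underlying ideas of [Z1]: cut along invariant spheres, and use that a rotation of
a homology 3-sphere has only one axis. The simplification is that we never pass to a quotient.
In the dual graph of the spheres we find one vertex at which a rotation of largest order fixes
one half-edge and moves another. The valence of this vertex controls both the index and the
order of a half-edge stabilizer, and both inequalities of Theorem 1 can be read off there.
Section 2 constructs the graph, section 3 gives examples by an explicit gluing, and section 4
contains the count. No result of [Z1] is used.

\medskip

The optimal coefficient of $g^2$ was left open in [Z1], and in [Z2, section 1.2] the maximum
order was expected to be $2g^2$ for large even $g$. Combining our count with the geometrization
of finite group actions on $S^3$, we show in section 5 that the coefficient is 4. This
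supplement plays no role in the proof of Theorem 1.

\bigskip

{\bf Theorem 2.} {\sl A finite group acting on $H_g$, $g \ge 89$, faithfully on the
fundamental group has order at most $4g^2$. For every even $g \ge 4$ there is such an action of
order $4g^2$.}

\bigskip

We do not determine the exact maximum for odd $g$, nor the optimal coefficient for cyclic
groups; the latter lies between $36/49$ ([Z1, section 3]) and 1.

\bigskip

{\bf 2. Invariant sphere systems and their dual graphs.} We use three classical results.

\medskip

\item {(A)} {\it The equivariant sphere theorem} ([MY], [MSY], [Du]). If a finite group $G$ acts
on a closed 3-manifold $M$ with $\pi_2(M) \ne 0$, then $M$ contains an embedded 2-sphere $S$,
not null-homotopic, whose translates under $G$ are pairwise equal or disjoint.

\smallskip

\item {(B)} {\it Smith's theorem} ([Br, Chapter III]). If a group of prime order $p$ acts on a
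closed manifold with the mod $p$ homology of a sphere, then its fixed point set is empty or has
the mod $p$ homology of a sphere.

\smallskip

\item {(C)} A finite group action on $S^2$ is smoothly conjugate to the action of a subgroup of
SO(3). A finite subgroup of SO(3) is cyclic, dihedral or polyhedral; in the last case it has
order at most 60, and its elements have order at most 5.

\medskip

Also, with respect to an invariant metric, a nontrivial periodic map of a closed 3-manifold is a
rotation near each of its fixed points. Its fixed point set is therefore a disjoint union of
circles, possibly empty.

\medskip

Let a finite group $G$ act on a closed 3-manifold $M$. A {\it system} is a finite $G$-invariant
family of disjoint embedded 2-spheres. Removing an invariant open tubular neighbourhood of the
system cuts $M$ into {\it pieces}. The {\it dual graph} $\Gamma$ has a vertex $v$ for each piece
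$N_v$ and an edge for each sphere. Each edge has two halves, and the {\it half-edges} at $v$
correspond to the boundary spheres of $N_v$; their number is the {\it valence} of $v$. The group
$G$ acts on $\Gamma$, where loops and inversions of edges are allowed. By Van Kampen's theorem,
$\pi_1(M)$ is the free product of $\pi_1(\Gamma)$ and the groups $\pi_1(N_v)$. We call the system
{\it simple} if all pieces are simply connected.

\medskip

By (C), the action of the stabilizer $G_v$ on $N_v$ extends to the closed manifold $\hat N_v$
obtained by capping off the boundary spheres with 3-balls, and is linear on these caps. We identify
the half-edges at $v$ with the centres of the caps.

\medskip

The following consequence of (A) is known (see [MY], [CT, Theorem 3.1]); we include the usual
induction, as in [Z1], for completeness.

\bigskip

{\bf Proposition 1.} {\sl If $\pi_1(M)$ is free, then $M$ contains a simple system.}

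\medskip

{\it Proof.} We use induction on the rank $r$ of $\pi_1(M)$, taking the empty system if $r=0$. Let
$r>0$. Then $\pi_2(M) \ne 0$, since otherwise the noncompact universal covering would be
contractible, whereas a free group has trivial third homology. Cut $M$ along the translates of a
sphere $S$ given by (A). The pieces have free fundamental groups of rank less than $r$. Indeed, if
one piece had rank $r$, the dual graph would be a tree and all other pieces simply connected; then
$S$ would bound a simply connected, hence contractible, submanifold.

\medskip

By induction, each $\hat N_v$ contains a simple system for $G_v$. Replacing each of its spheres by
two nearby parallel copies, we may assume that this system misses the centres of the caps, and then
we push it radially out of the caps. Do this for one piece in each $G$-orbit. The translates of the
resulting spheres and of $S$ form a simple system in $M$.

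\bigskip

The next proposition contains all the topology needed for the upper bounds in Theorem 1.

\bigskip

{\bf Proposition 2.} {\sl Suppose that a finite group $G$ acts on $H_g$, $g \ge 1$, faithfully on
the fundamental group. Let $\Gamma$ be the dual graph of a simple system with the least number of
spheres. Then $\pi_1(\Gamma) \cong F_g$, all vertices have valence at least two, and the following
hold.

\smallskip

i) Only the identity of $G$ fixes all half-edges.

\smallskip

ii) The stabilizer $G_e$ of a half-edge $e$ is isomorphic to a subgroup of ${\rm SO}(3)$.

\smallskip

iii) If a cyclic subgroup $C$ fixes a half-edge at $v$, then every $C$-orbit of half-edges at $v$
has either one or $|C|$ elements.}

\medskip

{\it Proof.} Collapsing the pieces to vertices and the tubular neighbourhoods to edges gives an
equivariant map $H_g \to \Gamma$ which induces an isomorphism of fundamental groups. An element
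fixing all half-edges acts trivially on $\Gamma$ and hence is trivial in ${\rm Out}\,F_g$; this
proves i). If a vertex had valence one, we could omit the orbit of its edge from the system: these
edges lie on no cycle, so the merged pieces would still be simply connected. This contradicts
minimality.

\medskip

The group $G_e$ acts effectively and orientation-preservingly on the corresponding boundary sphere,
so ii) follows from (C).

\medskip

For iii), let $C$ act on the homology sphere $\hat N_v$, and suppose that some nontrivial element of
$C$ fixes a half-edge $f$ at $v$. Then so does an element $y \in C$ of prime order. By (B), the fixed
point set of $y$ is a single circle. The fixed point set of $C$ is a nonempty union of circles
contained in this circle, and so coincides with it. Hence all of $C$ fixes $f$.

\bigskip

{\bf 3. Examples.} For integers $k,l \ge 2$, let $P \subset S^3 \subset \C^2$ consist of the points
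$(z,0)$ with $z^{2k}=1$ and the points $(0,w)$ with $w^{2l}=1$. Then $P=-P$, and $P$ spans $\R^4$.
Remove small open round balls of equal radius around the points of $P$. For each pair $\pm u \in P$,
glue the two boundary spheres by the reflection $\rho_u$ in the real hyperplane orthogonal to $u$.
Since reflections reverse orientation, the result is $H_g$ with $g=k+l$.

\medskip

Any subgroup $G$ of SO(4) which preserves $P$ acts on $H_g$, because $x\rho_u x^{-1} = \rho_{x(u)}$
for $x \in G$; the action is smooth with respect to geodesic collars. Let $[u]$ be the homology class
of a loop which runs through the punctured 3-sphere from the boundary sphere around $u$ to that around
$-u$. These $2g$ classes are the elements of a basis of the first homology and their negatives, and $x$
maps $[u]$ to $[x(u)]$. An element acting trivially on homology therefore fixes $P$ pointwise and is
the identity. So the action is faithful on the fundamental group.

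\medskip

For $l=k+1$ we have $g=2k+1$, and the map $(z,w) \mapsto (e^{\pi i/k}z,\, e^{\pi i/l}w)$ generates a
cyclic group of order
$$2k(k+1) \; = \; {g^2-1 \over 2}.$$
This proves the last assertion of Theorem 1.

\medskip

For $l=k$ we have $g=2k$, and $P$ consists of two regular $g$-gons in orthogonal planes. Their two
dihedral groups of order $2g$ and the map $(z,w) \mapsto (w,z)$ generate a subgroup of O(4) of order
$8g^2$. Its intersection with SO(4) has order $4g^2$, which proves the last assertion of Theorem 2.
(The central product of two binary dihedral groups used in [Z1, section 3] is a subgroup of index two
in this group.)

\bigskip

{\bf 4. Proof of Theorem 1.} Let $\Gamma$ be as in Proposition 2. Its valences satisfy
$\sum_v (d_v-2) = 2g-2$, and no term of the sum is negative. So if $v$ is a vertex of valence $d \ge 3$
whose $G$-orbit has $m$ elements, then $m(d-2) \le 2g-2$, and in particular $d \le 2g$. It follows that
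$$md \; \le \; 6(g-1) \qquad {\rm and} \qquad md^2 \; \le \; 4g^2. \eqno (1)$$
The first inequality holds since $d \le 3(d-2)$. For the second, the function $d^2/(d-2)$ is convex on
$[3,2g]$; evaluating it at the endpoints gives $md^2 \le \max\,\{18(g-1),\,4g^2\}$, and this maximum is
$4g^2$ for $g \ge 3$. Moreover, for any half-edge $e$ at $v$, with orbit $G_v(e)$ under the stabilizer
of $v$,
$$|G| \; = \; m \, |G_v(e)| \, |G_e| \; \le \; md \, |G_e|. \eqno (2)$$

Let $C$ be a cyclic subgroup of $G$ of largest order among those which fix a half-edge, and put $b=|C|$.
If $b=1$, then (1) and (2), applied to any vertex of valence at least three, give $|G| \le 6(g-1)$. So let
$b>1$.

\medskip

{\it There is a vertex $v$ at which $C$ fixes one half-edge and moves another.} Otherwise, along with any
half-edge, $C$ would fix all half-edges at the same vertex, as well as the other half of the same edge. As
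$\Gamma$ is connected, $C$ would fix all half-edges, contrary to Proposition 2 i).

\medskip

Let $C$ fix $p$ and move $q$ of the half-edges at this vertex, and let $e$ be one of the fixed ones. By
Proposition 2 iii),
$$b \; \le \; q,$$
so $v$ has valence $d=p+q \ge 3$, and (1) and (2) apply. By Proposition 2 ii), (C) and the maximality of
$b$, we have $|G_e| \le 60$ if $b \le 5$, and $|G_e| \le 2b$ if $b \ge 6$. Accordingly,
$$|G| \; \le \; 60\,md \; \le \; 360(g-1) \qquad {\rm or} \qquad
|G| \; \le \; 2b\,md \; \le \; 2md^2 \; \le \; 8g^2.$$
If $G$ is cyclic, then $G_e=C$ by maximality, and $C$ fixes every translate of $e$. Hence $|G_v(e)| \le p$,
and
$$|G| \; \le \; mpb \; \le \; mpq \; \le \; {md^2 \over 4} \; \le \; g^2.$$
Together with the cyclic examples of section 3, this proves Theorem 1.

\bigskip

{\bf 5. Proof of Theorem 2.} We keep the notation of section 4. If $b \le 5$ then
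$|G| \le 360(g-1) \le 4g^2$, since $g \ge 89$. So let $b \ge 6$. By (1), it suffices to show that
$|G_v| \le d^2$.

\medskip

By Perelman's solution of the Poincar\'e conjecture (see [MT]), $\hat N_v$ is the 3-sphere, and by
[DL, Theorem E] every finite group action on $S^3$ is conjugate to an orthogonal one. We may thus assume
that $G_v \subset {\rm SO}(4)$ acts on $S^3 \subset \C^2$, and that $C$ is generated by
$c(z,w) = (z,\, e^{2\pi i/b}w)$. Let $K$ and $K'$ be the circles $w=0$ and $z=0$; then $e \in K$.

\medskip

The double covering ${\rm SO}(4) \to {\rm SO}(3) \times {\rm SO}(3)$ maps $c$ to a pair of rotations of
order $b$. The pairs of rotations about the same two axes form a torus, whose preimage is the group of
diagonal unitary matrices. As $b \ge 6$, both projections of $G_v$ are cyclic or dihedral and preserve
the respective axes. Hence $xcx^{-1}$ is diagonal for every $x \in G_v$, and its circle of fixed points
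$x(K)$ is $K$ or $K'$.

\medskip

If $G_v$ preserves $K$, then $|G_v(e)| \le p$ and $|G_v| \le 2pb \le 2pq \le d^2$. Otherwise $x(K)=K'$
for some $x \in G_v$. Then $K'$ contains the $C$-orbit of $x(e)$, which consists of $b$ half-edges, and so
$K$ contains at least $b$ half-edges too. Thus $2b \le d$, and $|G_v| \le 2bd \le d^2$. Together with the
second family of examples in section 3, this proves Theorem 2.

\bigskip \bigskip

\centerline {\bf References}

\medskip

\item {[Br]} G.E. Bredon, {\it Introduction to Compact Transformation Groups,} Academic Press, New York 1972

\smallskip

\item {[CT]} L. Chen, B. Tshishiku, {\it Nielsen realization for sphere twists on 3-manifolds,}
arXiv:2204.04820

\smallskip

\item {[DL]} J. Dinkelbach, B. Leeb, {\it Equivariant Ricci flow with surgery and applications to finite group
actions on geometric 3-manifolds,} Geom. Topol. 13 (2009), 1129-1173

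\smallskip

\item {[Du]} M.J. Dunwoody, {\it An equivariant sphere theorem,} Bull. London Math. Soc. 17 (1985), 437-448

\smallskip

\item {[MMZ]} D. McCullough, A. Miller, B. Zimmermann, {\it Group actions on handlebodies,} Proc. London Math.
Soc. 59 (1989), 373-415

\smallskip

\item {[MeZ]} M. Mecchia, B. Zimmermann, {\it On finite groups of isometries of handlebodies in arbitrary
dimensions and finite extensions of Schottky groups,} Fund. Math. 230 (2015), 237-249

\smallskip

\item {[MSY]} W.H. Meeks, L. Simon, S.T. Yau, {\it Embedded minimal surfaces, exotic spheres, and manifolds with
positive Ricci curvature,} Ann. of Math. 116 (1982), 621-659

\smallskip

\item {[MY]} W.H. Meeks, S.T. Yau, {\it Topology of three dimensional manifolds and the embedding problems in
minimal surface theory,} Ann. of Math. 112 (1980), 441-484

\smallskip

\item {[MT]} J. Morgan, G. Tian, {\it Ricci Flow and the Poincar\'e Conjecture,} Clay Math. Monographs 3, Amer.
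Math. Soc. 2007

\smallskip

\item {[Z1]} B. Zimmermann, {\it On finite groups acting on a connected sum of 3-manifolds $S^2 \times S^1$,}
Fund. Math. 226 (2014), 131-142; arXiv:1202.5427

\smallskip

\item {[Z2]} B. Zimmermann, {\it On upper and lower bounds for finite group actions on bounded surfaces,
handlebodies, closed handles and finite graphs,} Rend. Istit. Mat. Univ. Trieste 51 (2019), 167-179;
arXiv:1604.06695

\bye
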